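\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\title[A short proof of character rigidity]{A short proof of character rigidity for $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Peterson and Thom on the characters of $SL_2(R)$, for $R$ an infinite field or a localized order of a number field with infinitely many units. Both follow from the fact that a certain projection, built from unipotent elements, is central.
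\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite group is understood through the traces of its irreducible representations. For an infinite discrete group, Thoma \cite{thoma} showed that a good substitute is given by the traces of its representations generating finite factors. These functions can be described without mentioning any representation.

\begin{defn}
A \emph{character} of a discrete group $\Gamma$ is a positive definite, conjugation invariant function $\tau\colon\Gamma\to\C$ with $\tau(1)=1$. It is \emph{extremal} if it is an extreme point of the convex set of characters. It is \emph{induced from the center} if it vanishes on all non-central elements.
\end{defn}

Many linear groups have only the obvious extremal characters. Kirillov \cite{kir} proved this for $SL_n(k)$ with $k$ an infinite field and $n\geq3$, and Bekka \cite{bekka} for $SL_n(\Z)$ with $n\geq 3$. The case $n=2$ is due to Peterson and Thom \cite[Theorems 2.4 and 2.6]{pt}. They showed that if $R$ is an infinite field, or a localized order $BS^{-1}$ with infinitely many units, then an extremal character of $SL_2(R)$ is induced from the center unless it comes from a finite quotient. The result for fields was extended to simple algebraic groups by Bekka \cite{bekka2}. More recently, Dogon, Glasner, Gorfine, Hanany and Levit \cite{dgghl} treated non-uniform irreducible lattices of higher rank in characteristic different from two.

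All three of \cite{pt,bekka2,dgghl} proceed through a mixing theorem for the diagonal subgroup. In \cite{pt} it is obtained from conditional expectations and a compactness argument, and an estimate for almost orthogonal vectors then shows that the character vanishes on companion matrices. To reach the other conjugacy classes of $SL_2(BS^{-1})$, one further needs weak mixing, conjugation in $GL_2$ of the number field, induction from a subgroup of finite index, and a direct integral decomposition. The self-contained proof in \cite{dgghl} derives uniform decay along the torus from the character theory of solvable arithmetic groups, and combines it with the Bruhat decomposition.

\vspace{0.2cm}

The aim of this note is to prove both theorems of Peterson and Thom without any of these steps. Let $p$ be the projection onto the closed span of the vectors fixed by some congruence subgroup of the upper unipotent group. We work with $\varphi(g)=\tau(\pi(g)p^\perp)$ in place of $\tau$. This function is at first only invariant under conjugation by upper triangular matrices, but it satisfies exact orthogonality relations. Bessel's inequality shows that $\varphi$ is supported on the upper triangular matrices, and a second use of the same inequality shows that $p$ is central. For an extremal character, $p=0$ and $p=1$ are then the two alternatives of the theorem.

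Several ingredients are borrowed. The averaging argument and the use of Bessel's inequality go back to Bekka \cite[Lemma 16]{bekka}. The projection $p$ is a variant of one in the proof of \cite[Proposition 2.2]{pt}, which also contains the first step of our main proposition and the idea of intersecting $p$ with its transpose; for fields see also \cite[Section 2]{bekka2}. Moving an element within a coset of a Borel subgroup, by conjugating it with a torus, is done in \cite{pt} and in \cite[Section 7]{dgghl}. What appears to be new is to apply this to $\varphi$, and to deduce that $p$ is central.

Apart from textbook facts on traces, we quote a single result, Theorem \ref{vas} on subgroups generated by elementary matrices. It is purely algebraic, is also used in \cite{pt}, and is not needed for fields.

\vspace{0.2cm}

Section \ref{gen} fixes notation, and Section \ref{main} proves that $p$ is central. The two theorems are deduced in Sections \ref{fields} and \ref{rings}.

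\section{Character rigidity}

\subsection{Generalities}\label{gen}

Let $\tau$ be a character of a discrete group $\Gamma$, let $(\pi,\HH,\Omega)$ be its GNS-triple, and put $N:=\pi(\Gamma)''$. Then $\tau(x):=\langle x\Omega,\Omega\rangle$ is a faithful normal tracial state on $N$ with $\tau(\pi(g))=\tau(g)$, and $N$ is a factor if $\tau$ is extremal \cite[\S6.8 and \S17.3]{dixmier}. For projections $p,q\in N$ we write $p^\perp:=1-p$, and we recall that $\tau(p\wedge q)+\tau(p\vee q)=\tau(p)+\tau(q)$, by \cite[Proposition V.1.6]{takesaki}.

For a subgroup $\Lambda\subset\Gamma$, let $p_\Lambda$ be the projection onto the $\pi(\Lambda)$-fixed vectors. Its range is $N'$-invariant, so $p_\Lambda\in N$. Moreover, $\pi(g)p_\Lambda\pi(g)^*=p_{g\Lambda g^{-1}}$ for all $g \in \Gamma$. We need two standard observations.

\begin{lem}\label{average}
If $x\in N$ satisfies $\tau(x\pi(u))=\tau(x)$ for all $u\in\Lambda$, then $\tau(xp_\Lambda)=\tau(x)$.
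\end{lem}
\begin{proof}
The closed convex hull of $\pi(\Lambda)\Omega$ has a unique vector of least norm. This vector is $\Lambda$-fixed, and hence equals $p_\Lambda\Omega$. The functional $\eta\mapsto\langle x\eta,\Omega\rangle$ is equal to $\tau(x)$ on the whole hull.
\end{proof}

\begin{lem}\label{bessel}
Let $(\xi_i)$ be an infinite family of pairwise orthogonal vectors of norm at most one. If $\langle\xi_i,\eta\rangle=\delta$ for some vector $\eta$ and all $i$, then $\delta=0$.
\end{lem}
\begin{proof}
Pairing $\eta$ with a sum of $n$ of the $\xi_i$ gives $n|\delta|\leq\sqrt n\,\|\eta\|$.
\end{proof}

\subsection{The main proposition}\label{main}

Let $R$ be an integral domain with the following property:
\begin{equation}\tag{$*$}\label{units}
\text{for every non-zero $c\in R$, the set $1+cR$ contains infinitely many units.}
\end{equation}
In particular, all non-zero ideals of $R$ are infinite. Let $\Gamma:=SL_2(R)$, let $C=\{\pm1\}$ be its center, and let $P$ be the subgroup of upper triangular matrices. For $x\in R$ and an ideal $I\subset R$ we put
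$$u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad U_I:=\{u(x)\mid x\in I\}.$$
The group $U_I$ is normal in $P$, and $w:=\mat{0}{1}{-1}{0}$ conjugates it to its transpose $U_I^t$.

Given a character $\tau$ of $\Gamma$, we abbreviate $p_I:=p_{U_I}$ and define
$$p:=\sup_{I\neq0}p_I\in N.$$
This supremum is directed, because $p_I,p_J\leq p_{IJ}$.

\begin{prop}\label{central}
Let $R$ be an integral domain satisfying \eqref{units}, and let $\tau$ be any character of $SL_2(R)$. Then $p$ lies in the center of $N$, and $\tau(\pi(g)p^\perp)=0$ for all $g\notin C$.
\end{prop}

\begin{proof}
Put $\varphi(g):=\tau(\pi(g)p^\perp)$ and $\xi:=p^\perp\Omega$. Since $P$ normalizes each $U_I$, the projection $p$ commutes with $\pi(P)$. The trace property gives
\begin{equation}\label{basic}
\varphi(hgh^{-1})=\varphi(g),\qquad \langle\pi(g)\xi,\pi(g')\xi\rangle=\varphi(g'^{-1}g)
\end{equation}
for all $h\in P$ and $g,g'\in\Gamma$.

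\medskip
\noindent\emph{Step 1: If $h=\mat{\alpha}{\beta}{0}{\alpha^{-1}}\in P$ and $\alpha^2\neq1$, then $\varphi(h)=0$.}

For $x\in R$ we have $u(x)hu(x)^{-1}=h\,u((\alpha^{-2}-1)x)$. So by \eqref{basic}, $\varphi$ is constant on $hU_I$, where $I:=(\alpha^{-2}-1)R\neq0$. Lemma \ref{average}, applied to $p^\perp\pi(h)$, yields
$$\varphi(h)=\tau(p^\perp\pi(h)p_I)=\tau(\pi(h)p_Ip^\perp)=0.$$

\medskip
\noindent\emph{Step 2: If $g=\mat abcd\notin P$, then $\varphi(g)=0$.}

Here $c\neq0$. By \eqref{units}, there is an infinite set $L\subset 1+cR$ of units with pairwise distinct fourth powers. For $\lambda\in L$ we have $\lambda^{-1}-\lambda\in cR$, so we may define
$$h_\lambda:=\begin{pmatrix}\lambda& a(\lambda^{-1}-\lambda)/c\\0&\lambda^{-1}\end{pmatrix}\in P,\qquad g_\lambda:=h_\lambda gh_\lambda^{-1}.$$
The matrix $h_\lambda$ multiplies $e_1:=(1,0)^t$ by $\lambda$ and $ge_1=(a,c)^t$ by $\lambda^{-1}$. Hence $g_\lambda e_1=\lambda^{-2}ge_1$, and so
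$$g_\mu^{-1}g_\lambda\,e_1=(\mu/\lambda)^2e_1,\qquad\lambda,\mu\in L.$$
For $\lambda\neq\mu$, Step 1 therefore applies to $g_\mu^{-1}g_\lambda$. By \eqref{basic}, the vectors $\pi(g_\lambda)\xi$ are pairwise orthogonal, and $\langle\pi(g_\lambda)\xi,\Omega\rangle=\varphi(g_\lambda)=\varphi(g)$ for all $\lambda\in L$. Lemma \ref{bessel} gives $\varphi(g)=0$.

\medskip
\noindent\emph{Step 3: The projection $p$ is central.}

Let $g=\mat abcd\notin P$, let $I$ be a non-zero ideal, and put $V:=gU_Ig^{-1}$. The lower left entry of $gu(x)g^{-1}$ is $-c^2x$, so the infinite group $V$ meets $P$ trivially. By Step 2 and \eqref{basic}, the vectors $\pi(v)\xi$ with $v\in V$ are pairwise orthogonal. Each of them has inner product $\|p_V\xi\|^2$ with the $V$-fixed vector $p_V\xi$. Lemma \ref{bessel} gives $p_Vp^\perp\Omega=0$, and so $p_Vp^\perp=0$ because $\tau$ is faithful. In other words, $\pi(g)p_I\pi(g)^*\leq p$. Taking the supremum over $I$, we get
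$$\pi(g)p\pi(g)^*\leq p.$$
This also holds for $g\in P$, hence for every $g\in\Gamma$. Replacing $g$ by $g^{-1}$ turns it into an equality, so $p$ is central.

\medskip
It follows that $\varphi$ is invariant under conjugation by all of $\Gamma$. A non-scalar matrix moves one of the three lines spanned by $(1,0)^t$, $(0,1)^t$ and $(1,1)^t$, and these vectors lie in $\Gamma e_1$. Thus every $g\notin C$ has a conjugate outside $P$, and $\varphi(g)=0$ by Step 2.
\end{proof}

\subsection{Infinite fields}\label{fields}

The first theorem is now immediate.

\begin{thm}[{Peterson--Thom \cite[Theorem 2.4]{pt}}]\label{fieldthm}
If $k$ is an infinite field, then an extremal character $\tau$ of $SL_2(k)$ is either constant or induced from the center.
\end{thm}
\begin{proof}
Condition \eqref{units} holds since $1+ck=k$ for $c\neq0$. As $N$ is a factor, Proposition \ref{central} gives $p=0$ or $p=1$. If $p=0$, it also says that $\tau$ vanishes outside $C$. Suppose that $p=1$. The only non-zero ideal is $k$, so $\pi$ is trivial on $U_k$ and on its conjugate $U_k^t$. These two groups generate $SL_2(k)$, and thus $\tau\equiv1$.
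\end{proof}

\subsection{Localizations of orders}\label{rings}

Let $B$ be an order in a number field, and let $S\subset B\setminus\{0\}$ be a multiplicative subset, not necessarily finitely generated. The fact that $U_k$ and $U_k^t$ generate $SL_2(k)$ has the following classical counterpart.

\begin{thm}[Vaserstein, Liehl, Carter--Keller--Paige]\label{vas}
If $BS^{-1}$ has infinitely many units and $I\subset BS^{-1}$ is a non-zero ideal, then $\langle U_I,U_I^t\rangle$ has finite index in $SL_2(BS^{-1})$.
\end{thm}

See \cite{vaserstein,liehl} for the original results, and \cite[Theorem 6.1 and Lemma 6.9]{morris} for the generality stated here.

\begin{thm}[{Peterson--Thom \cite[Theorem 2.6]{pt}}]\label{ringthm}
Suppose that $R=BS^{-1}$ has infinitely many units. For an extremal character $\tau$ of $SL_2(R)$, one of the following holds:
\begin{enumerate}
\item $\tau$ factors through a finite quotient of $SL_2(R)$;
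\item $\tau$ is induced from the center.
\end{enumerate}
\end{thm}
\begin{proof}
Let $c=b/s\neq0$ with $b\in B$ and $s\in S$. The ring $R/cR$ is a localization of the finite ring $B/bB$, and so it is finite. Hence $R^\times\to(R/cR)^\times$ has infinite kernel, which is \eqref{units}. As before, Proposition \ref{central} shows that either $p=0$ and (2) holds, or $p=1$.

Suppose that $p=1$. Since $\tau$ is normal, there is a non-zero ideal $I$ with $\tau(p_I)>1/2$. The projection $q:=\pi(w)p_I\pi(w)^*$ onto the $U_I^t$-fixed vectors has the same trace, so
$$\tau(p_I\wedge q)\geq\tau(p_I)+\tau(q)-1>0.$$
Thus $\langle U_I,U_I^t\rangle$ fixes a non-zero vector. By Theorem \ref{vas}, this group contains a normal subgroup $\Lambda$ of finite index in $SL_2(R)$. The projection $p_\Lambda$ is non-zero and central, hence equal to $1$. So $\pi$ is trivial on $\Lambda$, and (1) holds.
\end{proof}

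\begin{rem}
The proof uses only \eqref{units} and the conclusion of Theorem \ref{vas}. Both hold for a ring of $S$-integers with infinitely many units in a global function field: its proper quotients are finite, and \cite{vaserstein,liehl} cover these rings. Theorem \ref{ringthm} is therefore valid for them too, for instance for $\mathbb F_2[t,t^{-1}]$. In odd characteristic, these groups are among those treated in \cite{dgghl}.
\end{rem}

\end{document}
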